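\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\hg}{\hat{\g}}

\begin{document}

\title{\textbf{BCFG Drinfeld-Sokolov Hierarchies from FJRW-Theory by Counting Exponents}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

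The link between the moduli spaces of curves and integrable systems goes back to Witten's conjecture \cite{Wi}, proved by Kontsevich \cite{Ko}, that the integrals of $\psi$-classes assemble into a tau function of the KdV hierarchy. KdV is the member of type $A_1$ in the family of Drinfeld-Sokolov hierarchies \cite{DS}. The geometric counterpart of the other simply laced members is the FJRW-theory of the simple singularities.

\begin{thm}[\cite{FSZ,FJR,FFJMR}]\label{ADE}
The total descendant potentials of the FJRW-theories of $A_n$, $D_n^T$, $E_{6,7,8}$ with the group $G_{max}$, and of $(D_4,\langle J\rangle)$, are tau functions of the Drinfeld-Sokolov hierarchies of types $A_n$, $D_n$, $E_{6,7,8}$ and $D_4$ respectively.
\end{thm}

Each of the remaining simple Lie algebras is the fixed subalgebra $\g^\sigma$ of a diagram automorphism $\sigma$ of a simply laced algebra $\g$:
\begin{equation}\label{fold}
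D_{n+1}\rightsquigarrow B_n,\qquad A_{2n-1}\rightsquigarrow C_n,\qquad E_6\rightsquigarrow F_4,\qquad D_4\rightsquigarrow G_2 .
\end{equation}
The order of $\sigma$ is $2,2,2,3$ respectively. Liu, Ruan and Zhang let a cyclic group $\Gamma$ of the same order act on the FJRW state space $\Hcal$ and proved the following.

\begin{thm}[{\cite[Theorem 1.3]{LRZ}}]\label{main}
Consider the FJRW-theory of $D^T_{n+1}$, $A_{2n-1}$ or $E_6$ with $G_{max}$, or that of $(D_4,\langle J\rangle)$. Its total descendant potential, restricted to the invariant sector $\Hcal^\Gamma$, is a tau function of the Drinfeld-Sokolov hierarchy of type $B_n$, $C_n$, $F_4$ or $G_2$ respectively.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}.

The original proof starts from Theorem \ref{ADE} and has three steps. First, $\Gamma$ is shown to be a symmetry of the cohomological field theory; in two of the four cases this is done by deforming the polynomial. Second, the $\sigma$-invariant flows of $\g$ are shown to form the hierarchy of $\g^\sigma$. Third, the actions of $\Gamma$ and $\sigma$ are compared type by type. The comparison passes through the mirror map, Saito's Frobenius manifold and the description of the dispersionless hierarchy in \cite{DLZ}. It uses scalar Lax operators in types $A$ and $D$, and explicit matrices of sizes $27$ and $8$ for $E_6$ and $D_4$. To make the equivariance visible, an appendix proves Theorem \ref{ADE} again by Dubrovin-Zhang theory.

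The second step has since been treated in several ways. Cafasso and Wu \cite[Theorem 4.3]{CW} obtained it for topological tau functions from a Fredholm determinant formula and the reduced string equation. Liu, Wu, Zhang and Zhou \cite{LWZZ} extended it to diagram automorphisms of affine Kac-Moody algebras. Recently Liu, Zhang and Zhong \cite{LZZ} proved an analogue for the double ramification and Dubrovin-Zhang hierarchies. To deduce Theorem \ref{main} from any of these results, one still has to know that $\Hcal^\Gamma$ corresponds to the $\sigma$-fixed times.

Our observation is that this correspondence is forced. \emph{The graded subspaces $\Hcal^\Gamma$ and $\Hcal^\sigma$ have the same dimension in each degree, and except for $B_n$ with $n$ odd there is only one graded subspace with these dimensions.} For $B_n$ with $n$ odd we are left with two reflections of a plane. One nonzero correlator shows that their product has odd order, so that they are conjugate. This argument replaces the third step and the appendix, and it reduces the first step to one use of the selection rule. We keep the second step and prove it in a short form, by looking at the initial value of the solution.

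As in \cite{LRZ}, Theorem \ref{ADE} is an input, but we need only its statement. Apart from it we use the definition of the hierarchies, classical facts on simple Lie algebras, and the properties (F1)--(F3) of correlators listed below. No Frobenius manifold, dispersionless limit, Virasoro constraint or matrix realization enters the proof.

Section \ref{sec-fjrw} describes the four invariant sectors, and Section \ref{sec-ds} recalls the hierarchies together with the precise form of Theorem \ref{ADE}. The proof occupies Section \ref{sec-proof}. Section \ref{sec-ex} illustrates it for $D_4$.

\section{FJRW-theory and its invariant sectors}\label{sec-fjrw}

\subsection{The state spaces}

We take the state spaces from \cite{FJR}. In all four cases the group is generated by the exponential grading element $J$, and in the first three it equals $G_{max}$. We write $e_k$ for the canonical generator of a narrow sector $J^k$, so that $e_1$ is the unit. Let $h$ be the Coxeter number of $\g$, and let $\Hcal_m\subset\Hcal$ be the subspace of complex degree $(m-1)/h$. The pairing $\eta$ is nondegenerate and pairs $\Hcal_m$ only with $\Hcal_{h-m}$.

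\begin{itemize}
\item For $D^T_{n+1}=x^ny+y^2$ ($n\ge3$), a basis consists of $e_m\in\Hcal_m$ for $m=1,3,\dots,2n-1$ and one vector of the broad sector $J^0$, which lies in $\Hcal_n$.
\item For $A_{2n-1}=x^{2n}$ ($n\ge2$), a basis consists of $e_m\in\Hcal_m$ for $0<m<2n$.
\item For $E_6=x^3+y^4$, the basis vectors $e_1,e_{10},e_5,e_7,e_2,e_{11}$ have $m=1,4,5,7,8,11$ respectively.
\item For $D_4=x^3+xy^2$ with $\langle J\rangle$, we have $\Hcal_1=\CC e_1$ and $\Hcal_5=\CC e_2$, and $\Hcal_3$ is the two-dimensional broad sector.
\end{itemize}

The actions of $\Gamma$ defined in \cite[\S3.3]{LRZ} are as follows. In the first three cases the generator $\gamma$ multiplies the sector $J^k$ by $(-1)^{k-1}$. In the last case it fixes $e_1,e_2$ and has eigenvalues $e^{\pm2\pi i/3}$ on $\Hcal_3$. Listing the indices $m$ with multiplicity, we get
\begin{equation}\label{table}
\begin{array}{cc|c|l|l}
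\g&\g^\sigma&h&\Hcal&\Hcal^\Gamma\\ \hline
D_{n+1}&B_n&2n&1,3,\dots,2n-1\ \text{and}\ n&1,3,\dots,2n-1\\
A_{2n-1}&C_n&2n&1,2,\dots,2n-1&1,3,\dots,2n-1\\
E_6&F_4&12&1,4,5,7,8,11&1,5,7,11\\
D_4&G_2&6&1,3,3,5&1,5
\end{array}
\end{equation}
The last two columns are the exponents of $\g$ and of $\g^\sigma$, and $h$ is the Coxeter number of both algebras \cite[\S14.2]{Kac}.

\subsection{The correlators}

The big phase space is $\Hcal[z]$, where $\phi z^p$ stands for the insertion of $\phi$ with $\psi^p$. The total descendant potential is $e^{\Fcal}$, where
\[
\Fcal(t)=\sum_{g,k}\frac{\hbar^{g-1}}{k!}\langle t,\dots,t\rangle_{g,k},\qquad t\in\Hcal[z].
\]
The potential of the invariant sector is its restriction to $\Hcal^\Gamma[z]$. By the dimension axiom, a correlator with insertions in $\Hcal_{m_i}z^{p_i}$ vanishes unless $\sum_i(m_i+p_ih)=(h+1)(2g-2+k)$. Thus the degrees of the insertions determine the genus, and $\hbar$ can be absorbed by rescaling the variables. We set $\hbar=1$.

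We need three standard properties from \cite{FJR}.

\begin{description}
\item[(F1)] \emph{We have $\langle\phi,\phi',e_1\rangle_{0,3}=\eta(\phi,\phi')$. For $\phi\in\Hcal$ and $k\ge2$, the correlator $\langle\phi,e_1,\dots,e_1\rangle_{g,k}$ vanishes unless $(g,k)=(0,3)$.}

This is the flat identity axiom: for $(g,k)\ne(0,3)$ the integrand is pulled back from $\overline{\mathcal M}_{g,k-1}$.

\item[(F2)] \emph{For $D^T_{n+1}$, the map $\gamma$ preserves all correlators.}

By the selection rule, a correlator vanishes unless the degrees of the line bundles $|L_x|,|L_y|$ of the $W$-structure are integers. If $\ell$ of the $k$ insertions are broad, then $\deg|L_y|=\frac12(2g-2+k)-\frac12(k-\ell)$. Hence $\ell$ must be even.

\item[(F3)] \emph{For $D^T_{n+1}$ with $n$ odd, $\langle e_3,e_{n-2},e_n\rangle_{0,3}\ne0$ if $n\ge5$, and $\langle e_3,e_3,e_3,e_5\rangle_{0,4}\ne0$ if $n=3$.}

In the first correlator both line bundles have degree $-1$, so it equals $1$ by the concavity axiom. The second is computed in \cite[\S6.3.7]{FJR}. It is concave, with degrees $-2$ and $-1$, and each of the three boundary divisors has a node of type $J^{\pm1}$. With $b(u)=u^2-u+\frac16$, Chiodo's formula \cite[Theorem 6.3.3]{FJR} gives, up to sign, the value
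\[
\tfrac12\left(b(\tfrac16)-3b(\tfrac12)-b(\tfrac56)+3b(\tfrac16)\right)=\tfrac16 .
\]
\end{description}
Properties (F2) and (F3) will be used only for $B_n$ with $n$ odd.

\section{Drinfeld-Sokolov hierarchies and their tau functions}\label{sec-ds}

\subsection{The hierarchies}

Let $\g$ be any simple Lie algebra, with Weyl generators $E_i,F_i$ and Coxeter number $h$. Normalize the invariant form $(\ |\ )$ so that the coroot of the highest root has square length $2$. Let $\{I_+,2\rho,I_-\}$ be the standard principal $sl_2$-triple, with $I_+=\sum E_i$. The eigenvalues of $\ad_\rho$ define a grading $\g=\bigoplus_{|j|<h}\g^j$. The line $\g^{1-h}$ is spanned by the lowest root vector $E_0$, normalized by means of the form and the Chevalley involution as in \cite[\S7.4]{Kac}. Put
\[
\Lambda=I_++\lambda E_0,\qquad V=\Ker\ad_{I_-}\subset\g^{<0}.
\]
Extend the grading to $L(\g)=\g[\lambda,\lambda^{-1}]$ by $\deg\lambda=h$, and extend the form by taking the constant term in $\lambda$. Upper indices will denote graded components. Let $\hg=L(\g)\oplus\CC K$ be the central extension with cocycle $(X,Y)\mapsto(\lambda\p_\lambda X|Y)$.

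Let $\s$ be the centralizer of $\Lambda$ in $L(\g)$, and put $\s_+=\bigoplus_{j>0}\s^j$. The following facts are classical \cite{Kos}, \cite[Chapter 14]{Kac}.
\begin{description}
\item[(K1)] There is an orthogonal decomposition $L(\g)=\s\oplus\im\ad_\Lambda$. In particular the form pairs $\s^j$ and $\s^{-j}$ perfectly. In $\hg$ we have $[a,b]=\frac jh(a|b)K$ for $a\in\s^j$, $b\in\s^{-j}$.
\item[(K2)] We have $\s^{j+h}=\lambda\s^j$. For $0\le m<h$, the spaces $\s^m$ and $\g^m\cap\Ker\ad_{I_+}$ have the same dimension, namely the multiplicity of $m$ as an exponent of $\g$.
\end{description}

We recall the definitions of Drinfeld-Sokolov \cite{DS} and Wu \cite[\S3]{Wu}, which are also those used in \cite{LRZ}. Let $\Lcal=\p_x+\Lambda+q$, where $q$ takes values in $V$. There is a unique pair of series $U\in\prod_{j<0}L(\g)^j$ and $H\in\prod_{j<0}\s^j$ such that, in $\hg$,
\begin{align}
&e^{-\ad_U}\Lcal=\p_x+\Lambda+H,\label{dress}\\
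&e^{\ad_U}a\ \text{ has no $K$-component, for all } a\in\s_+ .\label{normal}
\end{align}
For each $a\in\s_+$ there is a unique $\g^{<0}$-valued $N_a$ such that
\begin{equation}\label{flow}
X_a(q):=\left[\Lcal,\ (e^{\ad_U}a)_++N_a\right]\ \text{ takes values in } V,
\end{equation}
where $(\ )_+$ is the polynomial part in $\lambda$. The components of $U$, $H$, $N_a$ are differential polynomials in $q$. The hierarchy consists of the commuting flows $\p_aq=X_a(q)$. Its Hamiltonian densities $w_a$ and two-point functions $\Omega_{a,b}$ are the differential polynomials without constant term, linear in $a$ and $b$, defined by
\begin{equation}\label{omega}
w_a=-\tfrac jh\,(a|H)\quad(a\in\s^j),\qquad \p_x\Omega_{a,b}=\p_aw_b .
\end{equation}
One has $X_\Lambda(q)=q_x$, and hence $\Omega_{\Lambda,a}=w_a$.

We regard $\s_+$ as the space of times, $\p_a$ as the derivative in the direction $a$, and $\p_x$ as $\p_\Lambda$.

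\begin{defn}
A \emph{solution} is a $V$-valued formal power series $q(t)$ on $\s_+$ with $\p_aq=X_a(q)$ for all $a\in\s_+$. A series $e^{\Fcal}$ on $\s_+$ is a \emph{tau function} if there is a solution $q$ with $\p_a\p_b\Fcal=\Omega_{a,b}(q)$ for all $a,b\in\s_+$.
\end{defn}

The equations express every derivative of a solution at $t=0$ through its $x$-derivatives. So a solution is determined by its \emph{initial value} $q(x\Lambda)\in V[[x]]$.

\subsection{The ADE theorem}\label{sec-ade}

For the four theories of Section \ref{sec-fjrw}, Theorem \ref{ADE} has the following precise meaning.

\begin{quote}
\emph{There are linear isomorphisms $\iota:\Hcal_m\to\s^m$ $(0<m<h)$ and nonzero constants $c_{m,p}$ such that the identification
\[
\Hcal[z]\cong\s_+,\qquad \phi z^p\mapsto c_{m,p}\,\lambda^p\iota(\phi)\quad(\phi\in\Hcal_m),
\]
turns $e^{\Fcal}$ into a tau function of the hierarchy of $\g$.}
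\end{quote}

The passage from \cite{FSZ,FJR,FFJMR} to the Drinfeld-Sokolov form of the hierarchy rests on \cite{GM,FGM,HM,Wu}. The statement in this form, with explicit constants, can be found in \cite[\S\S1.3--1.4]{BDY}. We call such an $\iota$ \emph{admissible}. Nothing more about $\iota$ or the constants will be used.

\section{Proof of the Main Theorem}\label{sec-proof}

We first show that the FJRW solution starts in the line $\CC E_0\subset\g^\sigma$, and therefore stays in $\g^\sigma$ along the $\sigma$-fixed times. We then identify these times with $\Hcal^\Gamma[z]$.

\subsection{Reduction from the initial value}

Let $(\g,\sigma)$ be one of the pairs \eqref{fold}, and let $\sigma$ fix $\lambda$ and $K$. The sums of the $E_i$, and of the $F_i$, over the orbits of $\sigma$ are Weyl generators of $\g^\sigma$ \cite[\S\S7.9, 8.3]{Kac}. Hence $\g^\sigma$ and $\g$ have the same principal $sl_2$-triple. They also have the same Coxeter number, so $\g^\sigma$ contains the lines $\g^{\pm(h-1)}$. The two algebras therefore share the coroot of the highest root, the normalization of the form, and the elements $E_0$ and $\Lambda$. It follows that the spaces $\hg$, $\s$, $V$ attached to $\g^\sigma$ are the fixed subspaces $\hg^\sigma$, $\s^\sigma$, $V^\sigma$.

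The first lemma is the uniqueness argument of \cite[\S4.2]{LRZ}, written without a choice of bases.

\begin{lem}\label{natural}
We have $X_{\sigma a}(\sigma q)=\sigma X_a(q)$ and $\Omega_{\sigma a,\sigma b}(\sigma q)=\Omega_{a,b}(q)$. If $q$, $a$, $b$ are fixed by $\sigma$, then $X_a(q)$ and $\Omega_{a,b}(q)$ are the same whether computed in $\g$ or in $\g^\sigma$.
\end{lem}

\begin{proof}
The automorphism $\sigma$ preserves all the data that enter \eqref{dress}--\eqref{omega}. By uniqueness, it carries the triple $(U,H,N_a)$ of $(q,a)$ to the triple of $(\sigma q,\sigma a)$. This gives the first assertion. If $q$ and $a$ are fixed, then the triple is fixed. It therefore satisfies \eqref{dress}--\eqref{flow} inside $\hg^\sigma$, and so it is the triple defined by $\g^\sigma$. This gives the second assertion.
\end{proof}

The second lemma is a form of the known fact that the first densities determine $q$. That fact underlies the construction of the topological solution from the string equation; see for example \cite{BDY,LWZ}.

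\begin{lem}\label{leading}
Let $q\in V[[x]]$ be nonzero, and let $q^{-m}$ be its nonzero component of highest degree. Then $w_a(q)\neq0$ for some $a\in\s^m$.
\end{lem}

\begin{proof}
Let $k\ge1$, and suppose that $U$ vanishes in degrees greater than $-k$. Modulo $K$, the part of \eqref{dress} of degree $1-k$ reads
\begin{equation}\label{step}
H^{1-k}=q^{1-k}+[\Lambda,U^{-k}].
\end{equation}
If $k\le m$, then $q^{1-k}=0$, so $[\Lambda,U^{-k}]$ lies in $\s\cap\im\ad_\Lambda=0$ and $U^{-k}$ takes values in $\s^{-k}$. By (K1), condition \eqref{normal} then says that $(a|U^{-k})=0$ for all $a\in\s^k$, whence $U^{-k}=0$. By induction, \eqref{step} holds for $k=m+1$. Pairing it with $a\in\s^m$, we get
\[
w_a(q)=-\tfrac mh\,(a|q^{-m})=-\tfrac mh\,(a_0|q^{-m}),
\]
where $a=a_0+\lambda a_1$ with $a_0\in\g^m$ and $a_1\in\g^{m-h}$.

The equation $[\Lambda,a]=0$ gives $[I_+,a_0]=0$ and $[I_+,a_1]=-[E_0,a_0]$. Since $\ad_{I_+}$ is injective in negative degrees, $a_0$ determines $a$. By (K2), $a_0$ therefore runs through all of $\g^m\cap\Ker\ad_{I_+}$. If all these $w_a(q)$ vanished, $q^{-m}$ would take values in $(\Ker\ad_{I_+})^\perp=\im\ad_{I_+}$. But this space meets $V$ only in $0$, by the representation theory of $sl_2$.
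\end{proof}

\begin{pro}\label{reduction}
Identify $\Hcal[z]$ with $\s_+$ by any admissible $\iota$. Then
\begin{itemize}
\item[(a)] the restriction of $e^{\Fcal}$ to $\s_+^\sigma$ is a tau function of the hierarchy of $\g^\sigma$;
\item[(b)] $\sigma$ preserves all correlators with at least two insertions.
\end{itemize}
\end{pro}

\begin{proof}
Let $q(t)$ be the solution belonging to $\Fcal$. As $\Hcal_1=\CC e_1$, the element $\Lambda$ is a multiple of the unit. Let $a\in\Hcal_m$ with $m<h-1$. By (F1),
\[
w_a(q(x\Lambda))=(\p_\Lambda\p_a\Fcal)(x\Lambda)=x\,\langle a,\Lambda,\Lambda\rangle_{0,3}=0,
\]
because $\eta(a,e_1)=0$. By Lemma \ref{leading}, the initial value $q(x\Lambda)$ lies in $\CC[[x]]E_0$, so it is fixed by $\sigma$. By Lemma \ref{natural}, $\sigma^{-1}q(\sigma t)$ is also a solution. It has the same initial value, and hence
\[
q(\sigma t)=\sigma q(t).
\]
In particular $q$ maps $\s_+^\sigma$ into $V^\sigma$. By Lemma \ref{natural}, the equations $\p_aq=X_a(q)$ and $\p_a\p_b\Fcal=\Omega_{a,b}(q)$ with $a,b,t\in\s^\sigma_+$ are then those of $\g^\sigma$, which proves (a). For arbitrary $a,b,t$ we have
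\[
(\p_{\sigma a}\p_{\sigma b}\Fcal)(\sigma t)=\Omega_{\sigma a,\sigma b}(\sigma q(t))=\Omega_{a,b}(q(t))=(\p_a\p_b\Fcal)(t),
\]
which proves (b).
\end{proof}

\subsection{Identification of the invariant sector}

An admissible $\iota$ transports $\sigma$ to a degree-preserving automorphism of $\Hcal$, which we also denote by $\sigma$. Since $\sigma$ commutes with $\lambda$, the space $\s_+^\sigma$ is identified with $\Hcal^\sigma[z]$.

\begin{pro}\label{match}
There is an admissible $\iota$ for which $\Hcal^\sigma=\Hcal^\Gamma$.
\end{pro}

\begin{proof}
Start with any admissible $\iota$. By (K2) for $\g^\sigma$, the dimension of $\Hcal^\sigma\cap\Hcal_m$ is the multiplicity of $m$ as an exponent of $\g^\sigma$. By \eqref{table}, this is also the dimension of $\Hcal^\Gamma\cap\Hcal_m$. The same table shows that it equals either $0$ or $\dim\Hcal_m$, unless $\g^\sigma=B_n$ with $n$ odd and $m=n$. This proves the proposition for $C_n$, $F_4$, $G_2$, and for $B_n$ with $n$ even.

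Now let $\g^\sigma=B_n$ with $n$ odd. The involutions $\gamma$ and $\sigma$ are the identity on $\Hcal_m$ for $m\ne n$, and each fixes exactly a line in the plane $\Hcal_n$. By (F2) and Proposition \ref{reduction}(b), both preserve the correlators with at least two insertions. By (F1) they preserve $\eta$, so they act on $\Hcal_n$ as orthogonal reflections. Their product $r=\gamma\sigma$ is then a rotation: in coordinates $(u,v)$ along the two isotropic lines, $r(u,v)=(\zeta u,\zeta^{-1}v)$ for some $\zeta\in\CC^*$.

For $\phi\in\Hcal_n$ put
\[
f(\phi)=\langle e_3,e_{n-2},\phi\rangle_{0,3}\quad(n\ge5),\qquad
f(\phi)=\langle\phi,\phi,\phi,e_5\rangle_{0,4}\quad(n=3).
\]
This is an $r$-invariant homogeneous polynomial of odd degree, and $f(e_n)\ne0$ by (F3). If the monomial $u^iv^j$ occurs in $f$, then $\zeta^{i-j}=1$ and $i-j$ is odd. So $r$ has odd order, say $2k-1$. Since $\sigma r^{-1}=r\sigma$, we obtain
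\[
r^k\sigma r^{-k}=r^{2k}\sigma=r\sigma=\gamma .
\]
The map $r$ preserves the grading and changes $\Fcal$ at most by linear terms, so $\iota\circ r^{-k}$ is again admissible. With this identification $\sigma$ acts on $\Hcal$ as $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\iota$ as in Proposition \ref{match}. It identifies $\Hcal^\Gamma[z]$ with the space $\s_+^\sigma$ of all times of the hierarchy of $\g^\sigma$. By Proposition \ref{reduction}(a), the restriction of $e^{\Fcal}$ to this space is a tau function of that hierarchy.
\end{proof}

\begin{rem}
The vector field in the string equation is tangent to $\Hcal^\Gamma[z]$. So the restricted potential again satisfies the string equation, that is, it is the topological tau function of $\g^\sigma$.
\end{rem}

\section{Example: the two foldings of $D_4$}\label{sec-ex}

Let $\g=D_4$, and let $\sigma_2$ and $\sigma_3$ be diagram automorphisms of orders $2$ and $3$. The proof of Proposition \ref{reduction} applies to both of them, for either of the theories $D_4^T$ and $(D_4,\langle J\rangle)$. Since $3$ is not an exponent of $G_2$, the isometry $\sigma_3$ fixes no nonzero vector of the plane $\Hcal_3$. It is therefore a rotation of order $3$.

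For $(D_4,\langle J\rangle)$, the rotations of $\Hcal_3$ contain only one subgroup of order $3$, so $\sigma_3$ generates $\Gamma$. The $\ZZ/3\ZZ$-symmetry of the correlators, which \cite{LRZ} obtain by deforming $x^3+xy^2$ to $x^3+y^3$, thus comes out as a consequence of triality.

For $D_4^T$, if $\iota$ is admissible, then so are $\sigma_3\iota$ and $\sigma_3^2\iota$. They send the non-isotropic vector $e_3$ to three different lines of $\s^3$, and $\sigma_2$ acts trivially on only one line. So the correction by $r^{-k}$ in Proposition \ref{match} cannot be omitted for $B_3$. In every other case any admissible $\iota$ works, because for odd $n\ge5$ the polynomial $f$ is linear and hence $r=1$.

\end{document}
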